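\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rsym}{\R^{n\times n}_{\mathrm{sym}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wsto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[A short derivation of Michell truss type theories]{A short derivation of Michell truss type theories from optimal design in linear elasticity}
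\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Olbermann's theorem that optimal design problems in linear elasticity $\Gamma$-converge to Michell truss type problems as the weight tends to zero. The domain is Lipschitz, and the applied forces are measures that may vary along the sequence. Recovery sequences are obtained by adding up simple laminates, so that no quasiconvex envelope and no relaxation theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to reprove the main theorem of Olbermann \cite{Olb22} by elementary means. That theorem extends the planar result of \cite{Olb17}. It identifies the vanishing weight limit of the Kohn--Strang functional \cite{KS86}, in two and three dimensions, with a variant of Michell's truss problem \cite{Mic04}, as predicted by Allaire and Kohn \cite{AK93}. Its printed statement needs two corrections, a constant for $n=3$ and the balance of the applied forces; see Remark \ref{rem:main} (i), (ii).

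\medskip

The proof in \cite{Olb22} uses the structure theorem for $\mathcal A$-free measures \cite{DPR16}, generalized Young measures, a blow-up argument with the projection of \cite{FM99}, and the Allaire--Kohn formula for the quasiconvex envelope of the integrand. Its upper bound is an estimate for this envelope, and a relaxation theorem is needed to return to the original functional. Babadjian, Iurlano and Rindler \cite{BIR23} later treated the related problem with a hard mass constraint, posed by Bouchitt\'e \cite{Bou03}, for a fixed boundary load on a $C^2$ domain. They obtained the lower bound by compensated compactness. Andreakis, Iurlano and Rindler \cite{AIR26} simplified that argument and extended it to all Hooke's laws and dimensions. In both papers the upper bound still goes through the relaxation of the Kohn--Strang integrand and the Hashin--Shtrikman bounds.

\medskip

Our main simplification is to remove relaxation altogether. We write an arbitrary stress as a series of constant singular matrices on overlapping cubes, and replace each term by one simple laminate. The volumes of the laminates are subadditive, and their oscillating parts can be chosen almost orthogonal in $L^2$. This already gives the sharp constant, and it preserves the equilibrium equation exactly. For the lower bound we use the quadratic form of \cite{AIR26}. Apart from basic measure theory and functional analysis, we only quote the theorems of Plancherel and Rellich and Korn's inequality.

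\subsection{Notation}

Throughout, $n\in\{2,3\}$, the set $\Omega\subset\R^n$ is open and bounded with Lipschitz boundary, and $\lambda\geq1$ runs through a sequence tending to infinity. We write $A:B$ and $|A|$ for the Frobenius product and norm, $\|\cdot\|_p$ for the $L^p$ norm, $\langle\cdot,\cdot\rangle$ for the $L^2$ product, and $\Ln$ for Lebesgue measure. The space $\M(\Ob;V)$ of $V$-valued measures is the dual of $C(\Ob;V)$. Integrable functions are identified with measures.

Functions on $\Omega$ and measures on $\Ob$ are extended by zero, and \emph{divergences are always taken on $\R^n$}. Thus $-\Div\mu=g$ means that
\[
\int\nabla u:\mathrm d\mu=\int u\cdot\mathrm dg\qquad\text{for all }u\in C_c^1(\R^n;\R^n),
\]
which includes the traction boundary condition. We abbreviate $W^{-1,2}=W^{-1,2}(\R^n;\R^n)$ and use the norm $\|g\|_{W^{-1,2}}^2=\int(1+|\omega|^2)^{-1}|\hat g(\omega)|^2\dd\omega$.

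The set $\Omega$ has finitely many components, and their closures are disjoint. A force $g\in\M(\Ob;\R^n)$ is \emph{balanced} if $\int_{\overline U}r\cdot\mathrm dg=0$ for each component $U$ and each rigid motion $r(x)=Wx+b$, $W^T=-W$. If $g=-\Div\mu$ with $\mu\in\M(\Ob;\Rsym)$, then $g$ is balanced.

\medskip

For $\sigma\in\Rsym$ put $\tilde h_\lambda(\sigma)=\lambda^{-1/2}|\sigma|^2+\lambda^{1/2}$ if $\sigma\neq0$, and $\tilde h_\lambda(0)=0$. The optimal design functional on $\M(\Ob;\Rsym)$ is
\[
\G_{\lambda,g}(\sigma)=\int_\Omega\tilde h_\lambda(\sigma)\dd x=\lambda^{-1/2}\|\sigma\|_2^2+\lambda^{1/2}\Ln(\{\sigma\neq0\})
\]
if $\sigma\in L^2(\Omega;\Rsym)$ and $-\Div\sigma=g$, and $+\infty$ otherwise. The two terms are the compliance and the weight of a body that occupies $\{\sigma\neq0\}$.

Let $t_1\leq\dots\leq t_n$ be the absolute values of the eigenvalues of $\tau\in\Rsym$, and set
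\[
h(\tau)=\begin{cases}
2(t_1+t_2)&\text{if }n=2,\\
2\sqrt{(t_1+t_2)^2+t_3^2}&\text{if }n=3\text{ and }t_1+t_2\leq t_3,\\
\sqrt2\,(t_1+t_2+t_3)&\text{if }n=3\text{ and }t_1+t_2>t_3.
\end{cases}
\]
For $\mu\in\M(\Ob;\Rsym)$, let $h(\mu)$ be the measure $h(\mathrm d\mu/\mathrm d|\mu|)\,|\mu|$. The limit functional is $\G_{\infty,g}(\mu)=h(\mu)(\Ob)$ if $-\Div\mu=g$, and $+\infty$ otherwise.

\subsection{Statement of results}

\begin{theorem}\label{thm:main}
Let $g_\lambda\in\M(\Ob;\R^n)\cap W^{-1,2}$ and $g\in\M(\Ob;\R^n)$ satisfy
\begin{equation}\label{eq:loads}
g_\lambda\wsto g\ \text{ in }\M(\Ob;\R^n),\qquad\lambda^{-1/4}\|g_\lambda\|_{W^{-1,2}}\to0.
\end{equation}
\begin{itemize}
\item[(i)] (Compactness) If $\limsup_\lambda\G_{\lambda,g_\lambda}(\mu_\lambda)<\infty$, then a subsequence of $\mu_\lambda$ converges weakly-$*$ in $\M(\Ob;\Rsym)$.
\item[(ii)] (Lower bound) If $\mu_\lambda\wsto\mu$ in $\M(\Ob;\Rsym)$, then
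\[
\liminf_{\lambda\to\infty}\G_{\lambda,g_\lambda}(\mu_\lambda)\geq\G_{\infty,g}(\mu).
\]
\item[(iii)] (Upper bound) Let $g_\lambda$ be balanced for all large $\lambda$. For every $\mu\in\M(\Ob;\Rsym)$ there are $\sigma_\lambda\in L^2(\Omega;\Rsym)$ with $\sigma_\lambda\wsto\mu$ and
\[
\limsup_{\lambda\to\infty}\G_{\lambda,g_\lambda}(\sigma_\lambda)\leq\G_{\infty,g}(\mu).
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item[(i)] This is Theorem 1 of \cite{Olb22}; we refer to the arXiv version. For $n=3$ the limit density is printed there as $\sqrt2\rho^{(3)}$, which equals $h/(2\sqrt2)$. This is a slip in the normalization: the envelopes displayed in that paper converge pointwise to $h=4\rho^{(3)}$. With the printed constant, the lower bound is weaker than ours and the upper bound is false. Indeed, take $\mu=e_1\otimes e_1$ on $\Omega$ and $g_\lambda=g=-\Div\mu$. The printed limit energy is $\Ln(\Omega)/\sqrt2$, whereas $\tilde h_\lambda\geq2|\cdot|$ forces every limit of energies to be at least $2\Ln(\Omega)$.

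\item[(ii)] The balance condition is not stated in \cite{Olb22}, but it is necessary for the upper bound whenever $\G_{\infty,g}(\mu)<\infty$. The reason is that $\G_{\lambda,g_\lambda}\equiv+\infty$ if $g_\lambda$ is not balanced. It does not follow from \eqref{eq:loads}, as $g_\lambda=\lambda^{-1}e_1\one_\Omega$, $g=0$, $\mu=0$ shows.

\item[(iii)] The idea of the lower bound is taken from \cite{BIR23,AIR26}. Lemma \ref{lem:cc} is a quantitative form of Tartar's theorem \cite{Tar79} for the quadratic form introduced in \cite[Section 2.3]{AIR26}. The description of $h$ through singular matrices goes back to \cite{AK93,Bou03}.

\item[(iv)] Several ideas in the upper bound have precedents. Superposed simple laminates were studied in the high porosity regime by Bourdin and Kohn \cite{BK08}. Summing a series of localized oscillations is the method of Alberti's Lusin type theorem \cite{Alb91}; see \cite{DG23} for $\mathcal A$-free fields. Non-symmetric fields with prescribed divergence, nearly optimal $L^1$ norm and small volume are constructed in \cite{ANV26}. A support preserving smoothing on $C^2$ domains is used in \cite{BIR23}. The kernel in Lemma \ref{lem:corr} is of the classical type of \cite{Res70,Smi70}; see also \cite{IMOT25}.
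\end{itemize}
\end{remark}

\subsubsection*{Notation} The letter $C$ denotes constants that may change from line to line and never depend on $\lambda$.

\section{Preliminaries}

\subsection{The limit density and singular matrices}

Let
\[
\Lambda=\{\xi\in\Rsym:\det\xi=0\},\qquad
\K=\{A\in\Rsym:|A:\xi|\leq2|\xi|\text{ for all }\xi\in\Lambda\}.
\]

\begin{lemma}\label{lem:h}
Every $\tau\in\Rsym$ is a finite sum of matrices $\xi_i\in\Lambda$ such that
\[
\sum_i2|\xi_i|=h(\tau)=\max_{A\in\K}A:\tau.
\]
In particular, $h$ is a norm.
\end{lemma}

\begin{proof}
If $\tau=\sum\xi_i$ with $\xi_i\in\Lambda$, then $A:\tau\leq\sum2|\xi_i|$ for all $A\in\K$. So it suffices to find one decomposition and one $A\in\K$ with $\sum2|\xi_i|=h(\tau)=A:\tau$.

Let $a$ be the least absolute value of an eigenvalue of $A$. If $\xi\nu=0$, $|\nu|=1$ and $P=\id-\nu\otimes\nu$, then $A:\xi=AP:\xi$ and $|AP|^2=|A|^2-|A\nu|^2\leq|A|^2-a^2$. Hence $A\in\K$ whenever $|A|^2-a^2=4$. All matrices $A$ below satisfy this identity.

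By rotation we may take $\tau\neq0$ diagonal. Signs can be restored by multiplying all matrices below by the same $\diag(\pm1,\dots,\pm1)$, so let $\tau=\diag(t_1,\dots,t_n)$.

For $n=2$, take $\xi_i=t_i\,e_i\otimes e_i$ and $A=2\,\id$. For $n=3$ and $s:=t_1+t_2\leq t_3$, take
\[
\xi_1=\frac{t_1}s\diag(s,0,t_3),\quad\xi_2=\frac{t_2}s\diag(0,s,t_3),\quad A=\frac{2\diag(s,s,t_3)}{\sqrt{s^2+t_3^2}},
\]
with the single summand $\xi_1=\tau$ if $s=0$. For $n=3$ and $s>t_3$, put $m=\frac12(t_1+t_2+t_3)$ and take $\xi_i=(m-t_i)(\id-e_i\otimes e_i)$ and $A=\sqrt2\,\id$.
\end{proof}

\subsection{Compensated compactness}

\begin{lemma}\label{lem:cc}
For $A\in\K$ and $v\in L^1\cap L^2(\R^n;\Rsym)$,
\[
\|A:v\|_2\leq2\|v\|_2+C|A|\big(\|v\|_1+\|\Div v\|_{W^{-1,2}}\big).
\]
\end{lemma}

\begin{proof}
For $\omega\neq0$ let $\nu=\omega/|\omega|$, $P=\id-\nu\otimes\nu$ and $Z=\hat v(\omega)$. The real and imaginary parts of $PZP$ lie in $\Lambda$, and $|Z-PZP|\leq2|Z\nu|$. Therefore
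\[
|A:Z|\leq2|Z|+2|A||Z\nu|.
\]
We have $|Z\nu|\leq C\|v\|_1$ for $|\omega|\leq1$, and $|Z\nu|\leq C(1+|\omega|^2)^{-1/2}|\widehat{\Div v}(\omega)|$ for $|\omega|\geq1$. Now take $L^2$ norms and apply Plancherel's theorem.
\end{proof}

\subsection{Smoothing inside $\Omega$}

Near each boundary point, $\Omega$ is the epigraph of a Lipschitz function. By compactness, there are finitely many $\zeta_i\in C_c^\infty(\R^n;[0,1])$ with $\sum\zeta_i=1$ near $\Ob$, and open balls $B_i$, such that
\begin{equation}\label{eq:cone}
x+tB_i\subset\Omega\qquad\text{for all }x\in\Ob\cap\supp\zeta_i,\ 0<t\leq1.
\end{equation}
Fix $0\leq\eta_i\in C_c^\infty(B_i)$ with $\int\eta_i=1$, and let $\eta_{i,t}=t^{-n}\eta_i(\cdot/t)$.

\begin{lemma}\label{lem:smooth}
For $\mu\in\M(\Ob;\Rsym)$ and $0<t\leq1$, let $\mu^t=\sum_i\eta_{i,t}*(\zeta_i\mu)$. Then $\mu^t\in C_c^\infty(\Omega;\Rsym)$,
\[
\|\mu^t\|_2\leq Ct^{-n/2}|\mu|(\Ob),\qquad\int_\Omega h(\mu^t)\dd x\leq h(\mu)(\Ob),
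\]
and $\mu^t\wsto\mu$ as $t\to0$. If $-\Div\mu=g\in\M(\Ob;\R^n)$, then $-\Div\mu^t\wsto g$ in $\M(\Ob;\R^n)$.
\end{lemma}

\begin{proof}
The support lies in $\Omega$ by \eqref{eq:cone}. The $L^2$ bound and the convergence of $\mu^t$ are standard properties of convolution. Since $h$ is a norm, $h(\mu^t)\leq\sum_i\eta_{i,t}*(\zeta_ih(\mu))$, and we integrate this inequality. Finally, $\sum\nabla\zeta_i=0$ on $\Ob$ gives
\[
-\Div\mu^t=\sum_i\eta_{i,t}*(\zeta_ig-\mu\nabla\zeta_i)\wsto\sum_i(\zeta_ig-\mu\nabla\zeta_i)=g.\qedhere
\]
\end{proof}

\subsection{Equilibrating small forces}

We use Korn's inequality in the following form (see \cite{Nit81}). If $U$ is a bounded connected Lipschitz domain and $u\in W^{1,2}(U;\R^n)$, then there is a rigid motion $r$ with
\[
\|u-r\|_{L^2(U)}\leq C\|e(u)\|_{L^2(U)},\qquad e(u)=\tfrac12(\nabla u+\nabla u^T).
\]

\begin{lemma}\label{lem:corr}
To every balanced $f\in\M(\Ob;\R^n)\cap W^{-1,2}$ one can assign a stress $Tf\in L^2(\Omega;\Rsym)$ in such a way that
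\[
-\Div Tf=f,\qquad\|Tf\|_2\leq C\|f\|_{W^{-1,2}},
\]
and $\|Tf_j\|_1\to0$ whenever $f_j\wsto0$ in $\M(\Ob;\R^n)$.
\end{lemma}

\begin{proof}
We first spread out a point force by a fan of straight bars. For $l=1,\dots,n$ let
\[
s_{il}(y)=\partial_l\eta_i(y)\,y,\qquad p_{il}(y)=\partial_l\eta_i(y)\,y\otimes y,\qquad G_{il}=\int_0^1t^{-n}p_{il}(\cdot/t)\dd t.
\]
Then $G_{il}\in L^1(\R^n;\Rsym)$. For a test field $u$ we have $(y\otimes y):\nabla u(ty)=\frac{\mathrm d}{\mathrm dt}\,y\cdot u(ty)$, so that
\[
\int G_{il}:\nabla u\dd x=\int\partial_l\eta_i(y)\,y\cdot\big(u(y)-u(0)\big)\dd y=\int s_{il}\cdot u\dd y+e_l\cdot u(0).
\]
In other words, $-\Div G_{il}=e_l\delta_0+s_{il}$. Consequently the fields
\[
Gf=\sum_{i,l}G_{il}*(\zeta_i\,e_l\cdot f),\qquad Sf=\sum_{i,l}s_{il}*(\zeta_i\,e_l\cdot f)
\]
satisfy $-\Div Gf=f+Sf$. By \eqref{eq:cone}, both vanish almost everywhere outside $\Omega$.

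Since $s_{il}$ and $p_{il}$ belong to $C_c^\infty$, the Fourier transforms $\hat s_{il}(\omega)$ and $\hat G_{il}(\omega)=\int_0^1\hat p_{il}(t\omega)\dd t$ are bounded by $C(1+|\omega|)^{-1}$. Hence
\[
\|Gf\|_2+\|Sf\|_2\leq C\|f\|_{W^{-1,2}}.
\]
If $f_j\wsto0$, the masses of the $f_j$ are bounded. Convolutions of $\zeta_i\,e_l\cdot f_j$ with a fixed kernel in $C_c$ then tend to zero pointwise and boundedly, with supports in a fixed compact set. This gives $\|Sf_j\|_2\to0$. Approximating $G_{il}$ in $L^1$ by such kernels gives $\|Gf_j\|_1\to0$.

The force $Sf=-\Div Gf-f$ is balanced. Korn's inequality on each component therefore yields $|\langle Sf,u\rangle|\leq C\|Sf\|_2\|e(u)\|_{L^2(\Omega)}$ for all test fields $u$. By the Riesz representation theorem there is $Rf\in L^2(\Omega;\Rsym)$ with $-\Div Rf=Sf$ and $\|Rf\|_2\leq C\|Sf\|_2$. Set $Tf=Gf-Rf$.
\end{proof}

\section{Proof of the lower bound}

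\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Passing to a subsequence, we may assume that the energies are finite and converge to a finite limit. Then $\mu_\lambda=\sigma_\lambda\in L^2$ and $-\Div\sigma_\lambda=g_\lambda$, whence $-\Div\mu=g$. We may also assume that $\tilde h_\lambda(\sigma_\lambda)\wsto\pi$ in $\M(\Ob;\R)$. The limit of the energies is $\pi(\Ob)$, so it suffices to prove $h(\mu)\leq\pi$.

Fix $A\in\K$ and $\varphi\in C_c^\infty(\R^n)$. The fields $\lambda^{-1/4}\sigma_\lambda$ are bounded in $L^2(\Omega)$ and tend to zero in $L^1$. They therefore tend to zero weakly in $L^2(\Omega)$. Put $v_\lambda=\lambda^{-1/4}\varphi\sigma_\lambda$. By Rellich's theorem and \eqref{eq:loads},
\[
\Div v_\lambda=\lambda^{-1/4}\sigma_\lambda\nabla\varphi-\lambda^{-1/4}\varphi g_\lambda\to0\qquad\text{in }W^{-1,2}.
\]
Lemma \ref{lem:cc} now gives $\frac14\|A:v_\lambda\|_2^2\leq\|v_\lambda\|_2^2+o(1)$. We apply the inequality $z\leq\lambda^{1/2}+\frac14\lambda^{-1/2}z^2$ to $z=A:\sigma_\lambda$ on the set $\{\sigma_\lambda\neq0\}$, and obtain
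\[
\int\varphi^2A:\sigma_\lambda\dd x\leq\lambda^{1/2}\int_{\{\sigma_\lambda\neq0\}}\varphi^2\dd x+\frac14\|A:v_\lambda\|_2^2\leq\int\varphi^2\,\tilde h_\lambda(\sigma_\lambda)\dd x+o(1).
\]
Letting $\lambda\to\infty$ and varying $\varphi$, we find that $A:\mu\leq\pi$ as measures.

Take densities with respect to $m=|\mu|+\pi$. Outside one $m$-null set, $A:\frac{\mathrm d\mu}{\mathrm dm}\leq\frac{\mathrm d\pi}{\mathrm dm}$ for all $A$ in a countable dense subset of $\K$. By Lemma \ref{lem:h}, the supremum of the left hand side is $h(\frac{\mathrm d\mu}{\mathrm dm})$. Thus $h(\mu)\leq\pi$.
\end{proof}

\section{Compactness, upper bound}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Since $\tilde h_\lambda(\sigma)\geq2|\sigma|$, the masses of the $\mu_\lambda$ are bounded for large $\lambda$.
\end{proof}

\subsection*{A single laminate}

In the next two statements $\lambda$ is fixed, and $F$ is an arbitrary finite subset of $L^2(\Omega;\Rsym)$.

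\begin{lemma}\label{lem:lam}
Let $\xi\in\Lambda$, let $Q\subset\Omega$ be an open cube, and let $\delta>0$. There is $\phi\in L^2(\Omega;\Rsym)$ with $\Div\phi=0$, $|\langle\phi,f\rangle|\leq\delta$ for all $f\in F$, and
\[
\lambda^{-1/2}\|\phi\|_2^2+\lambda^{1/2}\Ln(\{\xi\one_Q+\phi\neq0\})\leq2|\xi|\Ln(Q)+\delta.
\]
\end{lemma}

\begin{proof}
Let $\theta=\lambda^{-1/2}|\xi|$. If $\theta=0$ or $\theta\geq1$, then $\phi=0$ works. Otherwise choose a unit vector $\nu$ with $\xi\nu=0$. For a scalar function $\psi$ with Hessian $H$, define the symmetric field
\[
L\psi=(H\nu\cdot\nu)\,\xi+(H:\xi)\,\nu\otimes\nu-(\xi H\nu)\otimes\nu-\nu\otimes(\xi H\nu).
\]
The first and third terms both have divergence $\xi\nabla\partial_\nu^2\psi$. The second and fourth both have divergence $(\xi:\nabla^2\partial_\nu\psi)\nu$. Hence $\Div L\psi=0$ in the sense of distributions. Moreover, $L\psi=c\,\xi$ wherever $H=c\,\nu\otimes\nu$.

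Let $w\in W^{2,\infty}(\R)$ be $1$-periodic with $w''=\theta^{-1}\one_{(0,\theta)}-1$ on $(0,1)$. Choose an open set $U\Subset Q$ with $\lambda^{1/2}\Ln(Q\setminus U)<\delta$, and $\chi\in C_c^\infty(Q;[0,1])$ with $\chi=1$ on $U$. Then
\[
\phi_j:=L\big(j^{-2}\chi(x)\,w(jx\cdot\nu)\big)=\chi(x)\,w''(jx\cdot\nu)\,\xi+O(1/j),
\]
where the error is uniform and vanishes on $U$ and outside $Q$. The function $w''$ has mean $0$ and mean square $\theta^{-1}-1$, and it equals $-1$ except on a fraction $\theta$ of each period. By periodic averaging, $\phi_j\rightharpoonup0$ in $L^2$, and
\begin{align*}
\limsup_{j\to\infty}\lambda^{-1/2}\|\phi_j\|_2^2&\leq\lambda^{-1/2}\theta^{-1}|\xi|^2\Ln(Q)=|\xi|\Ln(Q),\\
\limsup_{j\to\infty}\lambda^{1/2}\Ln(\{\xi\one_Q+\phi_j\neq0\})&<\lambda^{1/2}\theta\Ln(Q)+\delta=|\xi|\Ln(Q)+\delta.
\end{align*}
Take $\phi=\phi_j$ with $j$ large.
\end{proof}

\subsection*{Superposition of laminates}

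The following estimate takes the place of relaxation.

\begin{proposition}\label{prop:sum}
For $\tau\in L^2(\Omega;\Rsym)$ and $\e>0$ there is $\sigma\in L^2(\Omega;\Rsym)$ with $\Div\sigma=\Div\tau$, $|\langle\sigma-\tau,f\rangle|\leq\e$ for all $f\in F$, and
\[
\int_\Omega\tilde h_\lambda(\sigma)\dd x\leq\int_\Omega h(\tau)\dd x+\lambda^{-1/2}\|\tau\|_2^2+4\e.
\]
\end{proposition}

\begin{proof}
The functional $N(\tau)=\int_\Omega h(\tau)\dd x$ is an equivalent norm on $L^1(\Omega;\Rsym)$. For $m\geq1$, choose step functions $\tau^m$ on finitely many dyadic cubes in $\Omega$ with $N(\tau-\tau^m)\leq2^{-m-1}\e$, and put $\tau^0=0$. Then $\tau=\sum_m(\tau^m-\tau^{m-1})$ and $\sum_mN(\tau^m-\tau^{m-1})\leq N(\tau)+\e$. Write each difference as a step function on disjoint cubes, and split each of its values by Lemma \ref{lem:h}. This yields $\xi_k\in\Lambda$ and open cubes $Q_k\subset\Omega$, which may overlap, with
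\begin{equation}\label{eq:series}
\tau=\sum_{k=1}^\infty\xi_k\one_{Q_k}\ \text{ in }L^1,\qquad\sum_{k=1}^\infty2|\xi_k|\Ln(Q_k)\leq N(\tau)+\e.
\end{equation}

Set $\sigma_0=\tau$ and $\sigma_k=\sigma_{k-1}+\phi_k$. Here $\phi_k$ is given by Lemma \ref{lem:lam} for $\xi_k$, $Q_k$, $\delta=2^{-k}\e$ and the finite set $F\cup\{\sigma_{k-1}\}$. Let $E_k=\{\xi_k\one_{Q_k}+\phi_k\neq0\}$. The lemma and \eqref{eq:series} give
\begin{equation}\label{eq:cost}
\sum_{k=1}^\infty\Big(\lambda^{-1/2}\|\phi_k\|_2^2+\lambda^{1/2}\Ln(E_k)\Big)\leq N(\tau)+2\e.
\end{equation}
Since $|\langle\phi_k,\sigma_{k-1}\rangle|\leq2^{-k}\e$, we have for every $m$
\begin{equation}\label{eq:orth}
\|\sigma_m\|_2^2\leq\|\tau\|_2^2+\sum_{k=1}^\infty\|\phi_k\|_2^2+2\e<\infty.
\end{equation}
Let $\sigma$ be the weak $L^2$ limit of a subsequence of $\sigma_m$. It satisfies the bound \eqref{eq:orth}, the equation $\Div\sigma=\Div\tau$, and $|\langle\sigma-\tau,f\rangle|\leq\e$ for $f\in F$.

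Outside $E=\bigcup_kE_k$ we have $\phi_k=-\xi_k\one_{Q_k}$ for all $k$. There $\sigma_m=\tau-\sum_{k\leq m}\xi_k\one_{Q_k}$, which tends to zero in $L^1$. Thus $\sigma=0$ almost everywhere outside $E$, and
\[
\int_\Omega\tilde h_\lambda(\sigma)\dd x\leq\lambda^{-1/2}\|\sigma\|_2^2+\lambda^{1/2}\sum_{k=1}^\infty\Ln(E_k).
\]
The claim follows from \eqref{eq:orth}, \eqref{eq:cost} and $\lambda\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Let $t=\lambda^{-1/(4n)}$, and let $\mu^t$ be as in Lemma \ref{lem:smooth}. If $\G_{\infty,g}(\mu)=\infty$, we take $\sigma_\lambda=\mu^t$. Assume then that $-\Div\mu=g$, and discard the finitely many $\lambda$ for which $g_\lambda$ is not balanced.

We have $\|\mu^t\|_2\leq C\lambda^{1/8}$. The forces $f_\lambda=g_\lambda+\Div\mu^t$ are balanced, and by Lemma \ref{lem:smooth} and \eqref{eq:loads},
\[
f_\lambda\wsto0,\qquad\lambda^{-1/4}\|f_\lambda\|_{W^{-1,2}}\to0.
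\]
By Lemma \ref{lem:corr}, the stresses $\tau_\lambda=\mu^t+Tf_\lambda$ satisfy $-\Div\tau_\lambda=g_\lambda$, $\|\tau_\lambda-\mu^t\|_1\to0$ and $\lambda^{-1/2}\|\tau_\lambda\|_2^2\to0$. In particular $\tau_\lambda\wsto\mu$ and $\limsup_\lambda\int_\Omega h(\tau_\lambda)\dd x\leq h(\mu)(\Ob)$.

Fix a dense sequence $(\Phi_k)$ in $C(\Ob;\Rsym)$. Let $\sigma_\lambda$ be given by Proposition \ref{prop:sum} for $\tau_\lambda$, $\e=1/\lambda$ and $F=\{\Phi_k:k\leq\lambda\}$. Then $-\Div\sigma_\lambda=g_\lambda$ and
\[
\limsup_{\lambda\to\infty}\G_{\lambda,g_\lambda}(\sigma_\lambda)\leq h(\mu)(\Ob)=\G_{\infty,g}(\mu).
\]
This bound also shows that $\sigma_\lambda$ is bounded in $L^1$. Since $\langle\sigma_\lambda-\tau_\lambda,\Phi_k\rangle\to0$ for every $k$, we conclude that $\sigma_\lambda\wsto\mu$.
\end{proof}

\begin{thebibliography}{IMOT25}

\bibitem[AIR26]{AIR26} D.~Andreakis, F.~Iurlano and F.~Rindler. Shape optimization of light structures with general Hooke's laws. arXiv:2609.08732, 2026.

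\bibitem[AK93]{AK93} G.~Allaire and R.~V. Kohn. Optimal design for minimum weight and compliance in plane stress using extremal microstructures. \emph{European J. Mech. A Solids}, 12:839--878, 1993.

\bibitem[Alb91]{Alb91} G.~Alberti. A Lusin type theorem for gradients. \emph{J. Funct. Anal.}, 100:110--118, 1991.

\bibitem[ANV26]{ANV26} A.~Arroyo-Rabasa, F.~Nobili and I.~Y. Violo. Divergence-free concentrations come from vanishing sequences. arXiv:2609.24767, 2026.

\bibitem[BIR23]{BIR23} J.-F. Babadjian, F.~Iurlano and F.~Rindler. Shape optimization of light structures and the vanishing mass conjecture. \emph{Duke Math. J.}, 172:43--103, 2023.

\bibitem[BK08]{BK08} B.~Bourdin and R.~V. Kohn. Optimization of structural topology in the high-porosity regime. \emph{J. Mech. Phys. Solids}, 56:1043--1064, 2008.

\bibitem[Bou03]{Bou03} G.~Bouchitt\'e. Optimization of light structures: the vanishing mass conjecture. In \emph{Homogenization, 2001 (Naples)}. Gakk\=otosho, Tokyo, 2003. arXiv:2001.02022.

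\bibitem[DG23]{DG23} L.~De~Masi and C.~Gasparetto. Non-rigidity of the absolutely continuous part of $\mathcal A$-free measures. arXiv:2312.06026, 2023.

\bibitem[DPR16]{DPR16} G.~De~Philippis and F.~Rindler. On the structure of $\mathcal A$-free measures and applications. \emph{Ann. of Math. (2)}, 184:1017--1039, 2016.

\bibitem[FM99]{FM99} I.~Fonseca and S.~M\"uller. $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures. \emph{SIAM J. Math. Anal.}, 30:1355--1390, 1999.

\bibitem[IMOT25]{IMOT25} P.~Isett, Y.~Mao, S.-J. Oh and Z.~Tao. Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory. arXiv:2509.04617, 2025.

\bibitem[KS86]{KS86} R.~V. Kohn and G.~Strang. Optimal design and relaxation of variational problems I--III. \emph{Comm. Pure Appl. Math.}, 39:113--137, 139--182, 353--377, 1986.

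\bibitem[Mic04]{Mic04} A.~G.~M. Michell. The limits of economy of material in frame-structures. \emph{Phil. Mag.}, 8:589--597, 1904.

\bibitem[Nit81]{Nit81} J.~A. Nitsche. On Korn's second inequality. \emph{RAIRO Anal. Num\'er.}, 15:237--248, 1981.

\bibitem[Olb17]{Olb17} H.~Olbermann. Michell trusses in two dimensions as a $\Gamma$-limit of optimal design problems in linear elasticity. \emph{Calc. Var. Partial Differential Equations}, 56:166, 2017.

\bibitem[Olb22]{Olb22} H.~Olbermann. Michell truss type theories as a $\Gamma$-limit of optimal design in linear elasticity. \emph{Adv. Calc. Var.}, 15:305--322, 2022. arXiv:1909.05791.

\bibitem[Res70]{Res70} Yu.~G. Reshetnyak. Estimates for certain differential operators with finite-dimensional kernel. \emph{Siberian Math. J.}, 11:315--326, 1970.

\bibitem[Smi70]{Smi70} K.~T. Smith. Formulas to represent functions by their derivatives. \emph{Math. Ann.}, 188:53--77, 1970.

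\bibitem[Tar79]{Tar79} L.~Tartar. Compensated compactness and applications to partial differential equations. In \emph{Nonlinear analysis and mechanics: Heriot--Watt Symposium, Vol.~IV}, pages 136--212. Pitman, 1979.

\end{thebibliography}

\end{document}
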